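\documentclass[10pt,reqno]{amsart}
\usepackage[a4paper,margin=27mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Aa}{\mathcal{A}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bR}{\boldsymbol{R}}
\newcommand{\su}{\mathcal{U}_{\Aa}}
\newcommand{\sv}{\mathcal{V}_{\Aa}}
\newcommand{\sw}{\mathcal{W}_{\Aa}}
\newcommand{\pw}{\mathcal{P}_{\Aa}}
\newcommand{\e}{\varepsilon}
\newcommand{\dx}{\,\mathrm{d}x}
\newcommand{\dy}{\,\mathrm{d}y}
\newcommand{\ds}{\,\mathrm{d}s}
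\newcommand{\weakly}{\rightharpoonup}
\newcommand{\fhom}{f_{\mathrm{hom}}}
\newcommand{\Fhom}{F_{\mathrm{hom}}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title[Homogenization of quasicrystals via plane waves and duality]
{Homogenization of quasi-crystalline functionals\\ via plane waves and duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Ferreira, Fonseca, and
Venkatraman on the homogenization of convex, possibly non-coercive,
quasi-crystalline energies
\[
u\in L^p(\Omega;\RR^d)\mapsto\int_\Omega f_R\Big(x,\frac x\e,u(x)\Big)\dx
\]
under a constant-rank differential constraint $\Aa u=0$. The upper bound comes
from finite sums of plane waves that satisfy the constraint exactly. The lower
bound comes from a Lagrange multiplier, which reduces it to a pointwise
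minimization. The proof uses no two-scale compactness, no $L^p$ estimate for
projections onto $\Aa$-free fields, and no measurable selection theorem. It also
dispenses with the differentiability of the Lagrangian and with its continuity
in the slow variable.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Homogenization replaces a finely mixed composite by an effective medium. For a
periodic mixture with convex energy, the effective energy density is found by
minimizing over one period. A quasicrystal has no period. In the cut-and-project
model, however, it is an $n$-dimensional slice of a periodic medium in $\RR^m$,
$m>n$, and one may hope to minimize over a period of that medium instead.

To describe the model, let $Y\subset\RR^m$ be a parallelotope, and let $\Lambda$
be its lattice of frequencies, that is, the set of $k\in\RR^m$ for which
$e_k(y):=e^{2\pi ik\cdot y}$ is $Y$-periodic. For the unit cube,
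$\Lambda=\ZZ^m$. The slice is the range of a matrix $\bR\in\RR^{m\times n}$
whose transpose satisfies
\begin{equation}\label{eq:R}
\bR^*k\neq0\quad\text{for all }k\in\Lambda\setminus\{0\}.
\end{equation}

Let $\Omega\subset\RR^n$ be open and bounded, and let $1<p<\infty$. As in the
framework of Fonseca and M\"uller \cite{FM}, the states of the composite are the
$\Aa$-free fields,
\[
\su:=\big\{u\in L^p(\Omega;\RR^d):\ \Aa u=0\text{ in the sense of
distributions}\big\},\qquad
\Aa:=\sum_{j=1}^nA^{(j)}\frac{\partial}{\partial x_j},
\]
where $A^{(j)}\in\RR^{l\times d}$. The symbol
$\bA(\zeta):=\sum_j\zeta_jA^{(j)}$ is assumed to have constant rank:
\begin{equation}\label{eq:rank}
\rank\bA(\zeta)=r\quad\text{for some $r$ and all }\zeta\in\RR^n\setminus\{0\}.
\end{equation}
With $\e$ running through any fixed sequence of positive numbers tending to
zero, the problem is to compute
\begin{equation}\label{eq:Fhom}
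\Fhom(u):=\inf\Big\{\liminf_{\e\to0^+}F_\e(u_\e):\ u_\e\in\su,\
u_\e\weakly u\text{ in }L^p(\Omega;\RR^d)\Big\},
\end{equation}
where
\[
F_\e(u):=\int_\Omega f_R\Big(x,\frac x\e,u(x)\Big)\dx .
\]
The hypotheses on $f_R:\Omega\times\RR^n\times\RR^d\to[0,\infty)$ are the
following.
\begin{enumerate}
\item[(H1)] (Quasi-crystallinity) $f_R(x,x',\xi)=f(x,\bR x',\xi)$, where $\bR$
satisfies \eqref{eq:R} and $f=f(x,y,\xi)$ is a nonnegative function on
$\Omega\times\RR^m\times\RR^d$ that is measurable in $x$, continuous in
$(y,\xi)$, and $Y$-periodic in $y$.
\item[(H2)] (Growth) For some $C>0$, $f_R(x,x',\xi)\leq C(1+|\xi|^p)$
everywhere.
\item[(H3)] (Convexity) $f(x,y,\cdot)$ is convex for every $(x,y)$.
\end{enumerate}

The competitors in the cell problem form the space $\sv$ of those $Y$-periodic
$v\in L^p_{\rm loc}(\RR^m;\RR^d)$ that have mean zero and satisfy
\begin{equation}\label{eq:V}
\int_Yv\cdot\Aa_{\bR}^*\psi\dy=0,\qquad\text{where }
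\Aa_{\bR}^*:=-\sum_{j=1}^n\sum_{\nu=1}^m(A^{(j)})^T\bR_{\nu j}
\frac{\partial}{\partial y_\nu},
\end{equation}
for all $Y$-periodic $\psi\in C^1(\RR^m;\RR^l)$. We write $\fint$ for an
average.

\begin{theorem}\label{thm:main}
Assume \eqref{eq:rank} and {\rm(H1)--(H3)}. Then, for every $u\in\su$,
\[
\Fhom(u)=\int_\Omega\fhom(x,u(x))\dx,\qquad\text{where}\quad
\fhom(x,\xi):=\inf_{v\in\sv}\fint_Yf(x,y,\xi+v(y))\dy .
\]
The same holds with $\limsup$ in place of $\liminf$ in \eqref{eq:Fhom}.
\end{theorem}

\begin{remark}[On the hypotheses of Theorem~\ref{thm:main}]
(i) The theorem is due to Ferreira, Fonseca, and Venkatraman
\cite[Theorem~1.1]{FFV}, who assume in addition that $f$ is jointly continuous
and of class $C^1$ in $\xi$.

(ii) In \cite{FFV}, the frequencies of $Y$ are identified with $\ZZ^m$, and
\eqref{eq:R} is written accordingly. For a general cell, the condition has to be
read on $\Lambda$: if $\bR^*k=0$ for some $k\in\Lambda\setminus\{0\}$, then
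$f=1+\cos(2\pi k\cdot y)$ gives $f_R\equiv2$ and $\fhom\equiv1$.

(iii) We use \eqref{eq:rank} only to know that $\rank\bA$ is constant near each
point $\bR^*k$, $k\in\Lambda\setminus\{0\}$. For any $\Aa$, the rank is maximal,
and so locally constant, outside a proper algebraic subset of $\RR^n$. As
$\Lambda$ is countable, the theorem therefore holds without \eqref{eq:rank} for
almost every matrix $\bR$.
\end{remark}

The proof in \cite{FFV} (see also the survey \cite{ICM}) follows the approach of
Fonseca and Kr\"omer \cite{FK} to the periodic case. It develops in $L^p$ the
$\bR$-two-scale convergence of \cite{BGZ,WGC}, proves a compactness theorem for
it, and identifies the limits of $\Aa$-free sequences. Its recovery sequences
satisfy the constraint only approximately at first. They are corrected by the
$\Aa$-free extension lemma of \cite{FM,FK}, which rests on the
H\"ormander--Mikhlin multiplier theorem, and the correction is controlled by
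equiintegrability. A measurable selection theorem then yields the integral
formula. The recent general theory of Dal Maso, Ferreira, and Fonseca
\cite{DFF}, which treats coercive integrands, also relies on the correction
procedure of \cite{FM}.

We prove Theorem~\ref{thm:main} in Section~\ref{sec:main} without these tools,
and without subsequences or diagonal arguments. There are two points.
\begin{itemize}
\item For the upper bound, we approximate the corrector by trigonometric
polynomials in the \emph{slow} variable as well as the fast one. On the slice
$y=\bR x/\e$, each term is then a single plane wave, and a small change of its
constant amplitude makes it exactly $\Aa$-free.
\item For the lower bound, we do not look for a limit of the oscillations of
$u_\e$. We subtract from the Lagrangian a Fej\'er mean of a Lagrange multiplier
for the cell problem. This does not change the limit of the energies, and
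afterwards it suffices to minimize pointwise in $\xi$, ignoring the constraint.
\end{itemize}

Both points have classical antecedents. Bounding a convex energy from below by a
dual field is a standard method in homogenization (see \cite{Su,JKO}), and
pairing that field with $u_\e$ is the oscillating test function idea of Murat
and Tartar \cite{MT}. The change of amplitude is the projection of Murat
\cite{Mu} and Fonseca--M\"uller \cite{FM} applied to one Fourier mode, where it
needs no estimate. Exactly $\Aa$-free oscillations can also be built from the
potentials of Rai\c{t}\u{a} \cite{Ra}, which we do not need. The contribution of
this note is to show that these elementary devices suffice for the whole
theorem.

Although two-scale limits play no part in the proof, their characterization
\cite[Theorem~1.3]{FFV} follows quickly from the same computations. We record
this in Section~\ref{sec:2sc}.

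\section{Notation and Preliminaries}\label{sec:prelim}

The subscript $\#$ indicates $Y$-periodicity. Real matrices also act on complex
vectors, and the dot product is bilinear. We set $p':=p/(p-1)$ and
\[
y_\e(x):=\frac{\bR x}{\e},\qquad X:=L^p(\Omega\times Y;\RR^d),\qquad
\sw:=\{w\in X:\ w(x,\cdot)\in\sv\text{ for a.e.\ }x\}.
\]
In all norms, $Y$ carries the normalized Lebesgue measure. The dual of $X$ is
$L^{p'}(\Omega\times Y;\RR^d)$, with pairing
$\langle\sigma,z\rangle:=\int_\Omega\fint_Y\sigma\cdot z\dy\dx$.

Besides the Riemann--Lebesgue lemma, we use two textbook facts.
\begin{enumerate}
\item[(F)] (Fej\'er) Let $\hat g_k:=\fint_Yg\,e_{-k}\dy$. The Fej\'er means
$S_Ng=\sum_kc_{N,k}\,\hat g_ke_k$ are finite sums, obtained by convolving $g$
with a nonnegative kernel of mean one. In $C_\#(Y)$ and in $L^q_\#(Y)$,
$1\leq q<\infty$, we have $\|S_Ng\|\leq\|g\|$ and $S_Ng\to g$.
\item[(HB)] (Hahn--Banach) A convex function $J$ on a Banach space that is
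bounded on bounded sets is continuous, and there is a continuous linear
functional $\sigma$ with $J(z)\geq J(0)+\langle\sigma,z\rangle$ for all $z$.
\end{enumerate}
For functions of $(x,y)$, Fourier coefficients and Fej\'er means are taken in
$y$. By (F) and dominated convergence, $S_Ng\to g$ in $L^q(\Omega\times Y)$ for
every $g$ in this space.

\subsection{Cut-and-project maps}
Call $\psi:\Omega\times\RR^m\to\RR$ \emph{admissible} if it is measurable in
$x$, continuous and $Y$-periodic in $y$, and
$\int_\Omega\sup_y|\psi(x,y)|\dx<\infty$. The following form of Weyl's
equidistribution theorem is well known (cf.\ \cite{BGZ,FFV}).

\begin{lemma}\label{lem:mean}
If $\psi$ is admissible, then
$\displaystyle\lim_{\e\to0^+}\int_\Omega\psi(x,y_\e(x))\dx
=\int_\Omega\fint_Y\psi(x,y)\dy\dx$.
\end{lemma}

\begin{proof}
Replacing $\psi$ by $S_N\psi$ changes each of the two integrals by at most
$\int_\Omega\sup_y|\psi-S_N\psi|\dx$, which tends to zero by (F) and dominated
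convergence. So it suffices to consider $\phi(x)e_k(y)$ with
$\phi\in L^1(\Omega;\CC)$. The case $k=0$ is trivial. For $k\neq0$, we have
$e_k(y_\e(x))=e^{2\pi i\bR^*k\cdot x/\e}$ with $\bR^*k\neq0$, and the
Riemann--Lebesgue lemma applies.
\end{proof}

For fixed $(x_0,\xi)$, the continuous function
$y\mapsto(f(x_0,y,\xi)-C(1+|\xi|^p))^+$ vanishes on the range of $\bR$ by (H2).
By Lemma~\ref{lem:mean}, its mean is zero. Hence,
\begin{equation}\label{eq:growth}
0\leq f(x,y,\xi)\leq C(1+|\xi|^p)\quad\text{for all }(x,y,\xi).
\end{equation}

\subsection{Differential operators with constant coefficients}
For $b\in\RR^l$, we have
$\Aa_{\bR}^*(be_{-k})=2\pi i\,e_{-k}\bA(\bR^*k)^Tb$. Since $S_N$ commutes with
derivatives, trigonometric polynomials are dense in $C^1_\#(Y)$, and it is
enough to test \eqref{eq:V} with them. Thus,
\begin{equation}\label{eq:VF}
\sv=\big\{v\in L^p_\#(Y;\RR^d):\ \hat v_0=0\text{ and }
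\bA(\bR^*k)\hat v_k=0\text{ for all }k\in\Lambda\big\}.
\end{equation}

Let $\bP(\zeta)$ be the orthogonal projection of $\RR^d$ onto $\ker\bA(\zeta)$.
It is continuous at every $\zeta_0\neq0$. This is trivial if $r=0$. Otherwise,
choose $r$ independent rows of $\bA(\zeta_0)$, and let $B=B(\zeta)$ consist of
the same rows of $\bA(\zeta)$. Near $\zeta_0$ they remain independent, so
$\ker B=\ker\bA(\zeta)$ by \eqref{eq:rank}, and
$\bP(\zeta)=\mathrm{Id}-B^T(BB^T)^{-1}B$.

\subsection{Infima under the integral sign}
A measurable map is \emph{simple} if it takes finitely many values. We need only
the following easy case of the interchange of infimum and integral.

\begin{lemma}\label{lem:inf}
Let $S$ be a measure space and $Z$ a separable metric space. Let
$g:S\times Z\to\RR$ be integrable in the first variable and continuous in the
second. Then $\inf_{z\in Z}g(\cdot,z)$ is measurable, and
\[
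\int_S\inf_{z\in Z}g(s,z)\ds
=\inf\Big\{\int_Sg(s,z(s))\ds:\ z:S\to Z\text{ simple}\Big\}.
\]
\end{lemma}

\begin{proof}
Let $\{z_j\}$ be dense in $Z$, and let $z^N(s)$ be the first of $z_1,\dots,z_N$
at which $\min_{j\leq N}g(s,z_j)$ is attained. Then $z^N$ is simple, and
$g(s,z^N(s))$ decreases to $\inf_zg(s,z)$. Monotone convergence gives
``$\geq$'', and ``$\leq$'' is obvious.
\end{proof}

\section{Plane waves and \texorpdfstring{$\Aa$}{A}-free sequences}
\label{sec:waves}

The constraint enters the proof through two propositions. The first says that an
$\Aa$-free sequence can oscillate with frequency $\bR^*k/\e$ only in the
directions of $\ker\bA(\bR^*k)$. It is the usual test function computation of
two-scale convergence (cf.\ \cite{FK,FFV}), done for a single mode.

\begin{proposition}\label{prop:nec}
If $\{z_\e\}\subset\su$ is bounded in $L^p$ and $k\in\Lambda$, then
$e_k(y_\e)\bA(\bR^*k)z_\e\weakly0$ in $L^p(\Omega;\CC^l)$.
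\end{proposition}

\begin{proof}
By the product rule,
$2\pi i\,e_k(y_\e)\bA(\bR^*k)z_\e=\e\,\Aa\big(e_k(y_\e)z_\e\big)$. The
right-hand side tends to zero in the sense of distributions, and the left-hand
side is bounded in $L^p$.
\end{proof}

The second says that all such oscillations occur. Let $\pw$ be the space of
finite sums of functions
\begin{equation}\label{eq:wave}
\re\big(a\,e^{2\pi i\eta\cdot x}e_k(y)\big),\qquad
\eta\in\RR^n,\quad k\in\Lambda\setminus\{0\},\quad a\in\CC^d,\quad
\bA(\bR^*k)a=0 .
\end{equation}

\begin{proposition}\label{prop:suf}
The space $\pw$ is dense in $\sw$. For each $w\in\pw$, there are uniformly
bounded fields $w_\e\in\su$ such that $w_\e-w(\cdot,y_\e)\to0$ uniformly and
$w_\e\weakly0$ in $L^p(\Omega;\RR^d)$.
\end{proposition}

\begin{proof}
By \eqref{eq:VF}, $\pw\subset\sw$. Each $w\in\sw$ is the limit in $X$ of $S_Nw$,
which is a finite sum of terms $\re(\alpha(x)e_k(y))$ with $k\neq0$,
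$\alpha\in L^p(\Omega;\CC^d)$, and $\bA(\bR^*k)\alpha=0$. Extend $\alpha$ by
zero to a cube containing $\Omega$. Its Fej\'er means on that cube converge to
it in $L^p$, and they are finite sums of terms $ae^{2\pi i\eta\cdot x}$ with
$\bA(\bR^*k)a=0$. This proves the density.

For the second assertion, we may assume by linearity that $w$ is the function
\eqref{eq:wave}. With $\zeta_\e:=\bR^*k+\e\eta$, we have
$w(x,y_\e(x))=\re(a\,e^{2\pi i\zeta_\e\cdot x/\e})$. Define
\[
w_\e(x):=\re\big(\bP(\zeta_\e)a\;e^{2\pi i\zeta_\e\cdot x/\e}\big).
\]
Then $|w_\e|\leq|a|$, and $\Aa w_\e=0$ because $\bA(\zeta_\e)\bP(\zeta_\e)=0$.
Since $\bR^*k\neq0$, we have $\bP(\zeta_\e)a\to\bP(\bR^*k)a=a$, which gives the
uniform convergence. Since $|\zeta_\e|/\e\to\infty$, the Riemann--Lebesgue lemma
gives $w_\e\weakly0$.
\end{proof}

\section{\texorpdfstring{$\Gamma$}{Gamma}-convergence homogenization}
\label{sec:main}

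We now prove Theorem~\ref{thm:main}, whose hypotheses are in force throughout
this section. Fix $u\in\su$, and set
\[
I(z):=\int_\Omega\fint_Yf(x,y,u(x)+z(x,y))\dy\dx\qquad\text{for }z\in X.
\]
By (H3) and \eqref{eq:growth}, $I$ is convex and bounded on bounded sets, hence
continuous. For the same reason, $\fint_Yf(x,y,u(x)+v(y))\dy$ is continuous in
$v\in L^p_\#(Y;\RR^d)$, and by \eqref{eq:growth} it is integrable in $x$.
Therefore,
\begin{equation}\label{eq:mu}
\mu:=\int_\Omega\fhom(x,u(x))\dx=\inf_{w\in\sw}I(w).
\end{equation}
Indeed, Lemma~\ref{lem:inf} with $S=\Omega$ and $Z=\sv$ gives the measurability
of the integrand and ``$\geq$'', while ``$\leq$'' follows from the definition of
$\fhom$. We begin with the upper bound.

\begin{proposition}\label{prop:upper}
For every $\delta>0$, there are $u_\e\in\su$ with $u_\e\weakly u$ in
$L^p(\Omega;\RR^d)$ and $\lim_{\e\to0^+}F_\e(u_\e)\leq\mu+\delta$.
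\end{proposition}

\begin{proof}
By \eqref{eq:mu}, the continuity of $I$, and Proposition~\ref{prop:suf}, there
is $w\in\pw$ with $I(w)\leq\mu+\delta$. Take $w_\e$ from that proposition and
set $u_\e:=u+w_\e$, so that $u_\e\in\su$ and $u_\e\weakly u$. For each $x$ and
each ball $B$, the function $f(x,\cdot,\cdot)$ is uniformly continuous on
$\RR^m\times B$. Hence,
\[
f\big(x,y_\e,u+w_\e\big)-f\big(x,y_\e,u+w(x,y_\e)\big)\to0
\]
pointwise in $\Omega$. By \eqref{eq:growth}, this difference is dominated by a
multiple of $1+|u|^p$, so its integral tends to zero. Lemma~\ref{lem:mean},
applied to $\psi(x,y)=f(x,y,u(x)+w(x,y))$, now gives $F_\e(u_\e)\to I(w)$.
\end{proof}

Next, we prove the lower bound.

\begin{proposition}\label{prop:lower}
If $u_\e\in\su$ and $u_\e\weakly u$ in $L^p(\Omega;\RR^d)$, then
$\liminf_{\e\to0^+}F_\e(u_\e)\geq\mu$.
\end{proposition}

\begin{proof}
Set $z_\e:=u_\e-u\in\su$ and $M:=\sup_\e\|z_\e\|_{L^p}^p<\infty$, and fix
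$\delta>0$.

\smallskip
\textit{Step 1 (A Lagrange multiplier).}
The function $J(z):=\inf_{w\in\sw}I(z+w)$ is convex on $X$, satisfies
$0\leq J\leq I$, and equals $\mu$ on the linear space $\sw$. By (HB), there is
$\sigma\in L^{p'}(\Omega\times Y;\RR^d)$ such that
\begin{equation}\label{eq:sub}
I(z)\geq J(z)\geq\mu+\langle\sigma,z\rangle\quad\text{for all }z\in X.
\end{equation}
Taking $z=\pm w$, we see that $\langle\sigma,w\rangle=0$ for all $w\in\sw$. Let
$k\in\Lambda\setminus\{0\}$ and $a\in\ker\bA(\bR^*k)$. The choices
$w=\phi(x)a\cos(2\pi k\cdot y)$ and $w=\phi(x)a\sin(2\pi k\cdot y)$, with
$\phi\in L^p(\Omega)$, show that $\hat\sigma_k\cdot a=0$ a.e. So $\hat\sigma_k$
takes values in the range of $\bA(\bR^*k)^T$. Applying a linear right inverse
defined on that range, we can write
\begin{equation}\label{eq:range}
\hat\sigma_k=\bA(\bR^*k)^Tb_k\quad\text{with }b_k\in L^{p'}(\Omega;\CC^l),
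\qquad k\neq0 .
\end{equation}

\smallskip
\textit{Step 2 (Restriction to the slice).}
We cannot evaluate $\sigma$ at $y=y_\e(x)$, so we replace it by a Fej\'er mean
$\tau:=S_N\sigma$ with $\|\sigma-\tau\|_{L^{p'}}\leq\delta$. Then
\begin{equation}\label{eq:null}
\int_\Omega\tau(x,y_\e)\cdot z_\e\dx
=\sum_kc_{N,k}\int_\Omega e_k(y_\e)\,\hat\sigma_k\cdot z_\e\dx\to0 .
\end{equation}
Indeed, the sum is finite, and the term $k=0$ tends to zero because
$z_\e\weakly0$. By \eqref{eq:range}, each of the other integrals equals
$\int_\Omega b_k\cdot e_k(y_\e)\bA(\bR^*k)z_\e\dx$, which tends to zero by
Proposition~\ref{prop:nec}.

\smallskip
\textit{Step 3 (Pointwise minimization).}
Define
\[
g(x,y,\xi):=f(x,y,u(x)+\xi)-\tau(x,y)\cdot\xi+\delta|\xi|^p,\qquad
h(x,y):=\inf_{\xi\in\RR^d}g(x,y,\xi).
\]
For every $z\in X$, \eqref{eq:sub} and the inequality $t\leq1+t^p$, $t\geq0$,
give
\[
\int_\Omega\fint_Yg(x,y,z(x,y))\dy\dx
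\geq\mu+\langle\sigma-\tau,z\rangle+\delta\|z\|_X^p
\geq\mu-\delta\|z\|_X+\delta\|z\|_X^p\geq\mu-\delta .
\]
By Lemma~\ref{lem:inf} with $S=\Omega\times Y$ and $Z=\RR^d$, it follows that
\begin{equation}\label{eq:h}
\int_\Omega\fint_Yh(x,y)\dy\dx\geq\mu-\delta .
\end{equation}

We check that $h$ is admissible. It is measurable in $x$, as the infimum may be
taken over $\mathbb{Q}^d$. The function $T(x):=\sup_y|\tau(x,y)|$ belongs to
$L^{p'}(\Omega)$, because $\tau$ has finitely many Fourier modes. By Young's
inequality and \eqref{eq:growth}, there is a constant $C_\delta$ such that
\[
g(x,y,\xi)\geq\frac\delta2|\xi|^p-C_\delta T(x)^{p'},\qquad
g(x,y,0)\leq C(1+|u(x)|^p).
\]
These bounds show that $\sup_y|h(\cdot,y)|$ is integrable. They also show that,
for fixed $x$, the infimum defining $h(x,y)$ may be restricted to a ball $B_x$
independent of $y$. Since $g(x,\cdot,\cdot)$ is uniformly continuous on
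$\RR^m\times B_x$, the periodic function $h(x,\cdot)$ is continuous.

Finally, integrating $g(x,y_\e,z_\e)\geq h(x,y_\e)$ over $\Omega$ gives
\[
F_\e(u_\e)\geq\int_\Omega h(x,y_\e)\dx+\int_\Omega\tau(x,y_\e)\cdot z_\e\dx
-\delta M .
\]
By Lemma~\ref{lem:mean}, \eqref{eq:h}, and \eqref{eq:null}, we obtain
$\liminf_{\e\to0^+}F_\e(u_\e)\geq\mu-\delta(1+M)$. As $\delta>0$ is arbitrary,
the proof is complete.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Whether it is formed with $\liminf$ or with $\limsup$, the infimum in
\eqref{eq:Fhom} is at most $\mu$ by Proposition~\ref{prop:upper}, and at least
$\mu$ by Proposition~\ref{prop:lower}.
\end{proof}

\begin{remark}[On recovery sequences]
Without coercivity, the infimum in \eqref{eq:Fhom} need not be attained, so
$\delta$ cannot be removed from Proposition~\ref{prop:upper}. For example, let
$\Aa=\operatorname{div}$ with $n=d=2$, and let $v(y):=a\cos(2\pi k\cdot y)$,
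where $k\in\Lambda\setminus\{0\}$ and $a$ is a unit vector orthogonal to
$\bR^*k$. Set $f(x,y,\xi):=\beta(v(y)\cdot\xi)$ with
$\beta(t):=\sqrt{1+t^2}-t$. Testing with $tv\in\sv$ and letting $t\to\infty$
gives $\fhom(x,0)=0$. But $\beta$ is positive, decreasing, and convex, so
$F_\e(u_\e)\geq|\Omega|\,\beta(\fint_\Omega|u_\e|\dx)$ stays away from zero
along every bounded sequence. The recovery statement in
\cite[Theorem~4.1]{FFV} should thus be understood as the identification of the
$\Gamma$-$\limsup$, which is the last assertion of Theorem~\ref{thm:main}.
\end{remark}

\section{Cut-and-project two-scale limits}\label{sec:2sc}

This section is not needed for Theorem~\ref{thm:main}. A sequence
$\{u_\e\}\subset L^p(\Omega;\RR^d)$ is said to \emph{$\bR$-two-scale converge}
to $U\in X$ if
\begin{equation}\label{eq:2sc}
\int_\Omega u_\e\cdot\varphi(x,y_\e)\dx\to\langle\varphi,U\rangle
\quad\text{for all }\varphi\in L^{p'}(\Omega;C_\#(Y;\RR^d)).
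\end{equation}
The two propositions of Section~\ref{sec:waves} give the two halves of the
following result, which is \cite[Theorem~1.3]{FFV}.

\begin{theorem}
Assume \eqref{eq:R} and \eqref{eq:rank}. The $\bR$-two-scale limits of sequences
in $\su$ are exactly the functions $U(x,y)=u(x)+w(x,y)$ with $u\in\su$ and
$w\in\sw$.
\end{theorem}

\begin{proof}
Let $u_\e\in\su$ satisfy \eqref{eq:2sc}. Testing with the real and imaginary
parts of $\phi(x)e_{-k}(y)$, $\phi\in L^{p'}(\Omega;\RR^d)$, gives
$e_{-k}(y_\e)u_\e\weakly\hat U_k$ in $L^p$. For $k=0$, this shows that
$\{u_\e\}$ is bounded and that $u:=\hat U_0\in\su$. Proposition~\ref{prop:nec}
then gives $\bA(\bR^*k)\hat U_k=0$ for all $k$, so $U-u\in\sw$ by \eqref{eq:VF}.

Conversely, let $U=u+w$. By Proposition~\ref{prop:suf}, choose $w^j\in\pw$ with
$w^j\to w$ in $X$, and set $u^j_\e:=u+w^j_\e\in\su$. By Lemma~\ref{lem:mean},
for each $j$ the sequence $u^j_\e$ $\bR$-two-scale converges to $u+w^j$, and
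$\|u^j_\e\|_{L^p}\to\|u+w^j\|_X$. Let $\{\varphi_\nu\}$ be dense in the
separable space $L^{p'}(\Omega;C_\#(Y;\RR^d))$. Choose $\delta_j\downarrow0$
such that, for $\e\leq\delta_j$ and $\nu\leq j$,
\[
\|u^j_\e\|_{L^p}\leq\|u+w^j\|_X+1,\qquad
\Big|\int_\Omega u^j_\e\cdot\varphi_\nu(x,y_\e)\dx
-\langle\varphi_\nu,u+w^j\rangle\Big|\leq\frac1j .
\]
Set $u_\e:=u^j_\e$ for $\delta_{j+1}<\e\leq\delta_j$, and $u_\e:=u$ for
$\e>\delta_1$. This sequence is bounded in $L^p$ and satisfies \eqref{eq:2sc}
for every $\varphi_\nu$, hence for every $\varphi$.
\end{proof}

\end{document}
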